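\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\title{A Short Proof for Edge Disjoint Paths\\ on Graphs with One Feedback Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Edge Disjoint Paths (EDP) problem asks whether a set $P$ of vertex pairs of
an $n$-vertex graph can be linked by paths no two of which share an edge.
Ganian, Ordyniak and Ramanujan (2017) solved it in time $\bigoh(|P|n^{5/2})$ on
graphs that become forests when one vertex is deleted. We give a short proof of
their theorem. We replace paths by edge labels that obey a parity condition at
each vertex. The condition at the feedback vertex follows from the others, and
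the rest are handled by one recurrence on the forest, each step of which is a
perfect matching test. A further paragraph lowers the running time to
$\bigoh(|P|n^2)$.
\end{abstract}

\section{Introduction}

\textsc{Edge Disjoint Paths} (EDP) is one of the basic routing problems on
graphs. It is NP-complete in general~\cite{Karp75} and polynomial-time solvable
for any fixed number of terminal pairs~\cite{RS95}. With an unbounded number of
pairs, even tree-like inputs are difficult: the problem is easy on
forests~\cite{GVY97}, but NP-complete on graphs of treewidth two~\cite{NVZ01}.

Fleszar, Mnich and Spoerhase~\cite{FMS16} measured the distance from a forest by
the feedback vertex set number. They proved NP-hardness when this number is two
and left open the case where it is one. Ganian, Ordyniak and
Ramanujan~\cite{GOR} settled that case with the following result, which is
Theorem~1 of their paper.

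\begin{theorem}[\cite{GOR}]\label{thm:main}
There is an algorithm that decides every \textup{EDP} instance $(G,P)$ in which
$G$ has feedback vertex set number one in time $\bigoh(|P||V(G)|^{5/2})$.
\end{theorem}

Their proof, the only one we know of, is a dynamic program over the forest
$G-x$, where $x$ is the feedback vertex. After normalizing the instance, it
tracks three kinds of partial path systems in each subtree and divides the
children of each vertex into three classes. Each kind of path system is then
characterized by an inequality involving a matching. Most of the work lies in
proving this characterization, by a case analysis over four types of paths.

Our proof avoids these distinctions by never constructing partial paths. We
label each edge with a terminal pair, or with $0$ for ``unused'', and ask only
that the edges labeled $p$ have odd degree exactly at the two terminals of $p$.
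The key observation is that, by the handshake lemma, \emph{this condition need
not be checked at $x$}. The edges to $x$ can thus take any label, and a subtree
is summarized by the list of labels that its top edge can take. The condition at
a single vertex says that certain lists can be grouped in twos that share a
label, which is a perfect matching problem. The same rule applies at every
vertex, no normalization is needed, and the only outside ingredient is a maximum
matching algorithm.

The matching problems that arise at one vertex are almost identical. Solving
them together gives a better bound.

\begin{theorem}\label{thm:fast}
The running time in Theorem~\ref{thm:main} can be reduced to
$\bigoh(|P||V(G)|^{2})$.
\end{theorem}

Several ingredients come from earlier work. Processing a tree bottom-up with a
matching at each vertex is the method of Garg, Vazirani and
Yannakakis~\cite{GVY97}. It was carried over to the present problem
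in~\cite{GOR}, which also uses label sets and a graph recording their
intersections; our Lemma~\ref{lem:parity} is a parity counterpart of the
observation made there that each terminal need only reach its partner or $x$.
Relaxing a path to an edge set with prescribed odd vertices is the classical
notion of a $T$-join~\cite{EJ73}, and we recall an edge-coloring view of EDP
from the work of Zhou, Tamura and Nishizeki~\cite{ZTN00}. Parity conditions that
exempt a feedback vertex also appear in the study of odd
edge-colorings~\cite{PS21}. Our contribution is to combine these ideas so that
the case analysis disappears.

\section{Preliminaries}

\subsection{Graphs and Instances}

Graphs are finite, simple and undirected. An EDP instance $(G,P)$ consists of a
graph $G$ and a set $P$ of two-element subsets of $V(G)$, the \emph{terminal
pairs}. A \emph{solution} assigns to each $\{s,t\}\in P$ an $s$-$t$ path, so
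that no edge lies on two of the paths. Any vertex may belong to any number of
pairs.

Throughout, $n=|V(G)|$ and $x$ is a vertex such that $G-x$ is a forest. Then
$|E(G)|<2n$, so we can find $x$ in time $\bigoh(n^2)$ by trying all vertices. We
may assume that $1\le |P|\le |E(G)|$, since otherwise the answer is immediate.

\subsection{Matchings}

We use two standard facts. The second is needed only for
Theorem~\ref{thm:fast}.

\begin{fact}[\cite{MV80}]\label{fact:matching}
A maximum matching of a $d$-vertex graph can be found in time $\bigoh(d^{5/2})$.
\end{fact}

\begin{fact}[\cite{Edmonds65,GT85}]\label{fact:augment}
Given a matching $M$ of a $d$-vertex graph, in time $\bigoh(d^2)$ one can either
find a matching of size $|M|+1$ or determine that $M$ is maximum.
\end{fact}

\section{Solving EDP by Parity}\label{sec:main}

We first restate EDP as a labeling problem on which $x$ imposes no constraint.

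\begin{definition}
Let $\Lambda=P\cup\{0\}$ be the set of \emph{labels}. A labeling of edges by
elements of $\Lambda$ \emph{satisfies} a vertex $v$ if, for every $p\in P$, the
number of edges at $v$ labeled $p$ is odd if and only if $v\in p$.
\end{definition}

\begin{lemma}\label{lem:parity}
$(G,P)$ has a solution if and only if some labeling of $E(G)$ satisfies all
vertices other than $x$.
\end{lemma}

\begin{proof}
Given a solution, label the edges of the path for $p$ by $p$, and all unused
edges by $0$. This satisfies every vertex.

Conversely, take a labeling that satisfies all vertices other than $x$. For
$p=\{s,t\}\in P$, let $G_p$ be the spanning subgraph formed by the edges labeled
$p$, and let $O$ be its set of odd-degree vertices. The sets $O$ and $p$ agree
outside $x$ and both have even size, so $O=p$. The component of $G_p$ containing
$s$ has an even number of odd-degree vertices, so it contains $t$. Hence $G_p$
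contains an $s$-$t$ path. These paths are edge disjoint because the graphs $G_p$
are.
\end{proof}

Next we solve the problem posed by a single vertex. A \emph{list} is a subset of
$\Lambda$. Families of lists may have repeated members, and $\cA+B$ denotes the
family $\cA$ with the list $B$ appended.

\begin{definition}
A family $\cA$ of lists is \emph{balanced} if one can pick a label from each
list so that every $p\in P$ is picked an even number of times. The graph
$H(\cA)$ has a vertex for each list of $\cA$, and one more for an extra list
$\{0\}$ if $|\cA|$ is odd. Two vertices are adjacent if their lists intersect.
\end{definition}

\begin{lemma}\label{lem:matching}
$\cA$ is balanced if and only if $H(\cA)$ has a perfect matching.
\end{lemma}

\begin{proof}
Appending $\{0\}$ does not affect whether $\cA$ is balanced, so assume that
$|\cA|$ is even. If every $p\in P$ is picked an even number of times, then so is
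$0$, and we can match each list to another with the same pick. Conversely, given
a perfect matching, pick a common label from every two matched lists.
\end{proof}

It remains to pass lists up the forest. Root each tree of $G-x$ arbitrarily. For
$v\neq x$, let $T_v$ be the subtree rooted at $v$ and let $e_v$ be the edge from
$v$ to its parent; if $v$ is a root, let $e_v$ be a new dummy pendant edge at
$v$. Let $E_v$ be the set of all edges with an end in $T_v$, including $e_v$ and
the edges to $x$. Define
\[
  L(v)=\{\,f(e_v) \mid f\colon E_v\to\Lambda
          \text{ satisfies all vertices of } T_v\,\}.
\]
Let $\cA_v$ be the family consisting of
\begin{itemize}
\item the list $L(w)$ for each child $w$ of $v$,
\item the list $\Lambda$ if $vx\in E(G)$, and
\item the list $\{p\}$ for each $p\in P$ with $v\in p$.
\end{itemize}

\begin{lemma}\label{lem:recurrence}
For all $v\neq x$ and $c\in\Lambda$, we have $c\in L(v)$ if and only if
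$\cA_v+\{c\}$ is balanced.
\end{lemma}

\begin{proof}
Since $G-x$ is a forest, $E_v$ is the disjoint union of $\{e_v\}$, the sets
$E_w$ for the children $w$ of $v$, and $\{vx\}$ if this edge exists. Whether the
vertices of $T_w$ are satisfied depends only on the labels in $E_w$. So consider
the labelings of $E_v$ that give $e_v$ the label $c$ and satisfy all vertices of
$T_v-v$. On the other edges at $v$ they realize exactly the following
combinations: any label of $L(w)$ on each $e_w$, and any label of $\Lambda$ on
$vx$. Such a labeling also satisfies $v$ if and only if the labels of the edges
at $v$, together with one extra copy of each pair containing $v$, include every
$p\in P$ an even number of times. A combination with this property exists
precisely when $\cA_v+\{c\}$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Visit the vertices of $G-x$, children before parents, and compute
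\begin{equation}\label{eq:rule}
  L(v)=\{\,c\in\Lambda \mid H(\cA_v+\{c\})\text{ has a perfect matching}\,\}.
\end{equation}
Accept if and only if $0\in L(r)$ for every root $r$.

Equation~\eqref{eq:rule} holds by Lemmas~\ref{lem:matching}
and~\ref{lem:recurrence}. The sets $E_r\setminus\{e_r\}$ partition $E(G)$, and a
dummy edge labeled $0$ affects no parity condition. So the algorithm accepts if
and only if some labeling of $E(G)$ satisfies all vertices other than $x$. By
Lemma~\ref{lem:parity}, this is the correct answer.

For the running time, store lists as bit vectors and put $d_v=|\cA_v|+2$. We
determine once, in time $\bigoh(|P|d_v^2)$, which lists of $\cA_v$ intersect.
After that, each of the $|P|+1$ graphs in~\eqref{eq:rule} can be built and
tested in time $\bigoh(d_v^{5/2})$ by Fact~\ref{fact:matching}. Since
$\sum_v d_v\le |E(G)|+2|P|+2n=\bigoh(n)$, the total time is
$\bigoh(|P|\sum_v d_v^{5/2})=\bigoh(|P|n^{5/2})$.
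\end{proof}

\section{A Faster Implementation}

The algorithm stays the same in this section. We only evaluate~\eqref{eq:rule}
more carefully.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Fix $v$. Deleting the vertex for the appended list $\{c\}$ from
$H(\cA_v+\{c\})$ leaves a graph $H'$ that does not depend on $c$. If $T_w$
contains no terminal, then the all-zero labeling shows that $0\in L(w)$. Hence
each list of $H'$ that avoids $0$ is either a list $\{p\}$ with $v\in p$, or a
list $L(w)$ where $T_w$ contains a terminal. As each pair has two terminals,
there are at most $2|P|$ such lists. The other lists form a clique, so we
immediately get a matching of $H'$ that misses at most $2|P|+1$ vertices. At
most $|P|+1$ applications of Fact~\ref{fact:augment} turn it into a maximum
matching $M$ of $H'$. Adding one vertex raises the size of a maximum matching by
at most one. Thus, for each $c$, a single application of
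Fact~\ref{fact:augment} to $M$ gives a maximum matching of $H(\cA_v+\{c\})$.
This computes $L(v)$ in time $\bigoh(|P|d_v^2)$, and the sum over all $v$ is
$\bigoh(|P|n^2)$.
\end{proof}

\section{Conclusion}

On graphs with one feedback vertex, EDP is decided by the single
rule~\eqref{eq:rule}. The proof also shows what is special about one vertex: the
handshake lemma makes the parity condition redundant at one vertex, but at two
vertices it fixes only the sum of their parities. This is consistent with the
NP-hardness of EDP for feedback vertex set number two~\cite{FMS16}.

\end{document}
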